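# The tractability frontier of ex ante signaling in symmetric network congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Celli, Marchesi and Gatti gave a polynomial-time algorithm for optimal ex ante signaling in symmetric Bayesian network congestion games with affine costs. On acyclic networks we extend it to a larger class of costs, with running time polynomial in the logarithm of the number $n$ of players. We then prove a dichotomy: under a mild growth condition, adding any cost function outside our class to the affine ones rules out a PTAS. For convex costs we show that the best achievable approximation ratio is asymptotically $n$. For polynomials of degree $d$ it is $d$, up to polylogarithmic factors. Finally, with directed cycles the problem is NP-hard even for affine costs, so the original theorem also needs acyclicity.

## 1. Problem and results

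A *symmetric Bayesian network congestion game* has a directed multigraph $(V,E)$, terminals $s,t$, and $n$ players who each choose a simple $s$–$t$ path. A state $\theta$ is drawn from a prior $\mu$ on a finite set $\Theta$. If $q$ players use edge $e$ in state $\theta$, each pays $c_{e\theta}(q)\in\mathbb Q_{\ge0}$ for it.

A *signaling scheme* assigns to each state a distribution over profiles of paths. It is *(ex ante) persuasive* if no player can lower her expected cost by always taking some fixed path instead. Let OPT be the least expected total cost of a persuasive scheme. With one state, persuasive schemes are the coarse correlated equilibria.

### Previous results

Castiglioni, Celli, Marchesi and Gatti [5] state that an optimal scheme is computable in polynomial time for affine costs. Their running time is polynomial in $n$. They also prove NP-hardness for asymmetric players. To my knowledge, theirs remains the best algorithmic result on general networks. Jiang and Leyton-Brown [10] had solved the case of parallel links and one state.

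For unrestricted costs, [5] deduces NP-hardness from the hardness of finding a social optimum [11]. That argument does not apply to convex costs, for which a social optimum and a pure Nash equilibrium can both be found by minimum-cost flow [6, 11]. I know of no earlier result settling quadratic costs.

Related work treats other models: general succinct games [3], public signaling in nonatomic routing [4], and public and interim private signaling in singleton games [16].

### New results

For a cost function $c$ and $0\le q\le n$, put
$$g_c(q)=q\,c(q),\qquad r_c(q)=(n-q)\,c(q+1),\qquad h_c=g_c+r_c,$$
where $g_c(0)=r_c(n)=0$. Call $c$ **$n$-admissible** if $g_c$ is convex and $r_c$ is concave on $\{0,\dots,n\}$.

**Theorem 1 (algorithm).** On acyclic networks with $n$-admissible costs, an exactly optimal persuasive scheme can be computed in time polynomial in $|E|$, $|\Theta|$, $\log n$ and $L$. Here costs are given by a value oracle, and $L$ bounds the bit length of cost values and prior probabilities.

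Write $\Delta_q=c(q+1)-c(q)$. The second differences of $g_c$ and $r_c$ at $q$ are
$$(q+1)\Delta_q-(q-1)\Delta_{q-1}\quad\text{and}\quad(n-q-1)\Delta_{q+1}-(n-q+1)\Delta_q .$$
So every nondecreasing concave $c$ with $q\,c(q)$ convex is $n$-admissible for all $n$. Examples are affine functions, $q/(q+a)$ with $a>0$, and $\sum_{i\le q}1/i$. The strictly convex M/M/1 delay $1/(u-q)$ is $n$-admissible when $u\ge n+1$. Admissibility is preserved by nonnegative combinations.

**Theorem 2 (dichotomy).** Let $\mathcal F$ be a finite set of nonzero nondecreasing functions $f:\{1,2,\dots\}\to\mathbb Q_{\ge0}$. Assume each is computable in time polynomial in $q$ and satisfies $f(q+1)=o(qf(q))$. Consider acyclic networks, with $n$ in unary, whose costs are nonnegative rational combinations of $1$, $q$ and members of $\mathcal F$.

1. If every $f\in\mathcal F$ is concave and has $qf(q)$ convex, an optimal scheme is computable in polynomial time.
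2. Otherwise, for some $\varepsilon>0$, it is NP-hard to approximate OPT within $1+\varepsilon$, even with one state.

The growth condition holds for all polynomials and exponentials. Functions violating it are not classified here. In particular, quadratic costs admit no PTAS unless P = NP.

**Theorem 3 (approximability).** The following hold on acyclic networks with $n$ in unary. The lower bounds need only one state.

1. For nondecreasing convex costs given as tables, ratio $n$ is achievable in polynomial time. Ratio $(1-\varepsilon)n$ is NP-hard for every fixed $\varepsilon>0$.
2. For polynomials of degree at most $d$ with nonnegative coefficients, ratio $d+1$ is achievable in polynomial time. There is an absolute constant $C_0$ such that ratio $d/(\log d)^{C_0}$ is NP-hard for every sufficiently large fixed $d$.

The upper bounds come from revealing the state and applying the standard potential argument. The lower bounds are new.

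**Theorem 4 (cycles).** On general directed graphs, computing OPT is NP-hard for symmetric players, affine costs and one state.

Theorem 1 of [5] is stated without an acyclicity assumption, so as stated it would imply P = NP. Its proof identifies profiles with integer flows (Lemma 5 of the arXiv version). This is valid on acyclic networks, but in general a flow may contain cycles that no player traverses.

## 2. The margin of a scheme

Write $g_{e\theta},r_{e\theta},h_{e\theta}$ for the functions associated with $c_{e\theta}$. For a scheme with random load vector $Q$, define
$$\mathrm{cost}=\mathbb E\sum_e g_{e\theta}(Q_e),\qquad \mathrm{margin}=\min_P\ \mathbb E\sum_{e\in P}h_{e\theta}(Q_e)-\mathrm{cost},$$
where $P$ ranges over $s$–$t$ paths. The next lemma is the symmetrization idea of [5, 10].

**Lemma 5.** A persuasive scheme has nonnegative margin. A scheme with nonnegative margin becomes persuasive, at the same cost, if the players are permuted uniformly at random.

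*Proof.* Fix a state and a profile with loads $q$. A player who alone switches to $P$ pays $c_{e\theta}(q_e)$ on $e\in P$ if she already used $e$, and $c_{e\theta}(q_e+1)$ otherwise. Summed over the players, these deviation costs equal $\sum_{e\in P}h_{e\theta}(q_e)$. So the margin condition for $P$ is the sum of the $n$ incentive constraints for $P$. After a random permutation those constraints coincide. ∎

Thus OPT is the least cost of a scheme with nonnegative margin. Such schemes exist: play a pure Nash equilibrium [13] in each state.

In a one-state game, let $y_e$ be the probability that some random path contains $e$. A minimum is at most an average, so every scheme satisfies
$$\mathrm{margin}\le\max_q\sum_e\big(y_eh_e(q_e)-g_e(q_e)\big),\tag{1}$$
where $q$ ranges over load vectors of profiles. We will also use
$$h_c(q)=\alpha\big((n-1)q+n\big)+n\beta\qquad\text{for }c(q)=\alpha q+\beta.\tag{2}$$

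## 3. Proof of Theorem 1

Delete all vertices and edges that lie on no $s$–$t$ path. By acyclicity, every nonnegative flow of value $n$ has all coordinates in $[0,n]$, and the integer ones are exactly the load vectors of profiles.

Let $\hat g_{e\theta}$ and $\hat r_{e\theta}$ be the piecewise linear interpolations of $g_{e\theta}$ and $r_{e\theta}$. Consider the program
$$\begin{aligned}
\text{minimize }\ &U=\sum_{\theta,e}\mu_\theta u_{e\theta}\\
\text{subject to }\ &x^\theta\text{ is a nonnegative } s\text{–}t\text{ flow of value }n&&\forall\theta,\\
&u_{e\theta}\ge\hat g_{e\theta}(x^\theta_e),\qquad w_{e\theta}\le\hat r_{e\theta}(x^\theta_e)&&\forall e,\theta,\\
&\sigma_{v'}-\sigma_v\le\sum_\theta\mu_\theta(u_{e\theta}+w_{e\theta})&&\forall e=(v,v'),\\
&\sigma_s=0,\qquad\sigma_t\ge U.
\end{aligned}$$
By admissibility, each constraint involving $\hat g$ or $\hat r$ is a conjunction of $n$ linear inequalities. So this is a linear program.

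**Its value is at most OPT.** Take a scheme with nonnegative margin. Let $x^\theta_e,u_{e\theta},w_{e\theta}$ be the expectations of $Q_e,\ g_{e\theta}(Q_e),\ r_{e\theta}(Q_e)$ in state $\theta$. Let $\sigma_v$ be the distance from $s$ to $v$ under the lengths $\mathbb E\,h_{e\theta}(Q_e)$. By Jensen's inequality and the margin condition this point is feasible, and $U$ equals the cost.

**Every feasible point yields a scheme.** For each $\theta$, the polytope of flows $q$ of value $n$ with $\lfloor x^\theta\rfloor\le q\le\lceil x^\theta\rceil$ is integral. Write $x^\theta$ as a convex combination of at most $|E|+1$ of its vertices, and draw $Q$ accordingly. Each $Q_e$ is supported on two consecutive integers, so
$$\mathbb E[g_{e\theta}(Q_e)\mid\theta]=\hat g_{e\theta}(x_e^\theta)\le u_{e\theta},\qquad \mathbb E[r_{e\theta}(Q_e)\mid\theta]=\hat r_{e\theta}(x_e^\theta)\ge w_{e\theta}.$$
Hence the cost is at most $U$. Sum the $\sigma$-constraints along a path $P$ and cancel the terms $u_{e\theta}$ with $e\in P$. This gives
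$$\sum_{e\in P}\sum_\theta\mu_\theta w_{e\theta}\ \ge\ \sum_{e\notin P}\sum_\theta\mu_\theta u_{e\theta}.$$
Therefore $\mathbb E\sum_{e\in P}r_{e\theta}(Q_e)\ge\mathbb E\sum_{e\notin P}g_{e\theta}(Q_e)$ for every $P$. This says that the margin is nonnegative, and Lemma 5 applies.

**Running time.** There are $O(|E||\Theta|)$ variables, and all coefficients have bit length polynomial in $L$ and $\log n$. To separate a point, first check the flow and $\sigma$-constraints. Then, for each $e$ and $\theta$, check only the linear pieces over a unit interval containing $x_e^\theta$. This takes $O(1)$ oracle calls per pair.

The ellipsoid method therefore finds an exact optimum in the stated time, and the convex decompositions are computable in polynomial time [8]. Each integer flow is output as at most $|E|$ paths with multiplicities, to be assigned to the players uniformly at random. ∎

## 4. Converting margin into cost

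Each hardness proof first shows that a large margin is hard to attain. It then appends a Pigou-type network in which margin can be spent to reduce cost.

A *module* is a one-state game with no edges leaving $t$, together with a rational $S>0$.

- It is **$\kappa$-good** if some scheme has margin at least $S$ and cost at most $\kappa S$.
- It is **$\eta$-bad** if every scheme has margin at most $\eta S$.

Join $t$ to a new sink by two parallel edges, one with a nondecreasing cost $\psi$ and one with a constant cost $\bar c\ge\psi(n)$. If $j$ players take the constant edge, the two edges cost
$$T(j)=(n-j)\psi(n-j)+j\bar c$$
in total. Since $h_\psi\le n\bar c$, the minimum defining the margin is attained through the $\psi$-edge. So the margin of the whole game is the module's margin minus $\mathbb E\,\delta(j)$, where
$$\delta(j)=T(j)-h_\psi(n-j)=j\big(\bar c-\psi(n-j+1)\big),\qquad\delta(0)=0.$$
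Costs are nonnegative, so Lemma 5 gives the following.

**Lemma 6.** If the module is $\kappa$-good and $\delta(J)\le S$ for some $J\in\{0,\dots,n\}$, then $\mathrm{OPT}\le T(J)+\kappa S$. If it is $\eta$-bad, then $\mathrm{OPT}\ge\mathbb E\,T(j)$ for some random $j$ with $\mathbb E\,\delta(j)\le\eta S$.

## 5. Proof of Theorem 4

It is NP-complete to decide whether a digraph on $\{1,\dots,N\}$ has a Hamiltonian path starting at $1$. Given such a digraph, let $n=2N+1$. Build a module with vertices $s,t$ and $i^-,i^+$ for $1\le i\le N$, and these edges:

- $n$ *cheap* edges of cost $4q$, namely $n-1$ copies of $(s,t)$ and one edge $(s,1^-)$;
- for each $i$, an edge $(s,i^-)$ of cost $5$, an edge $(i^-,i^+)$ of cost $q$, and an edge $(i^+,t)$ of cost $0$;
- for each arc $(i,l)$ of the digraph, an edge $(i^+,l^-)$ of cost $0$.

Put $S=2n+N$.

Suppose the Hamiltonian path exists. Put one player on each cheap edge, and let the player who reaches $1^-$ follow that path. The cost is $4n+N$. By (2), a path starting with a cheap edge has $h$-length at least $8n-4\ge7n-1$. Every other path has $h$-length at least $5n+(2n-1)$. So the margin is at least $7n-1-(4n+N)=S$.

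Conversely, apply (1) with the uniform distribution on the $N$ paths $s,i^-,i^+,t$ that begin with an edge of cost $5$. Let $q_i$ be the load of $(i^-,i^+)$, and let $Z$ be the total cost paid on edges leaving $s$. The sum in (1) equals
$$5n+\sum_i\Big(\frac{(n-1)q_i+n}{N}-q_i^2\Big)-Z\ =\ S-(Z-4n)-\sum_i(q_i-1)^2.$$
We have $Z\ge4n$, with equality only if every player is alone on a cheap edge. In that case exactly one player visits vertices other than $s,t$, and she enters at $1^-$. If also every $q_i=1$, she traces a Hamiltonian path. So without a Hamiltonian path, every margin is at most $S-1$.

Apply Lemma 6 with $\psi(q)=Wq$, $\bar c=Wn+S$ and $W=11S$. Then
$$\delta(j)=j\big(S+W(j-1)\big)\ge jS,\qquad T(j)=Wn^2-Wj(n-j)+jS\ge Wn^2-W(n-1)j.$$
With a Hamiltonian path, $J=1$ gives
$$\mathrm{OPT}\le Wn^2-W(n-1)+7n-1.$$
Without one, $\mathbb E j\le1-1/S$, so
$$\mathrm{OPT}\ge Wn^2-W(n-1)+11(n-1).$$
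The second bound is larger because $n\ge3$. ∎

## 6. Proof of Theorem 2

Part 1 follows from Theorem 1. For part 2, fix $f\in\mathcal F$ violating one of the two conditions. There are integers $k\ge1$ and $z_0\ge0$ such that $F(q)=qf(q)-z_0f(q+1)$ satisfies
$$2\gamma:=F(k)-\tfrac12\big(F(k-1)+F(k+1)\big)>0.\tag{3}$$
Indeed, if $qf(q)$ is not convex, take $z_0=0$. Otherwise choose $k$ with $f(k)+f(k+2)>2f(k+1)$ and take $z_0$ large. By the growth condition, $F$ is bounded below on $\{0,1,\dots\}$.

We use two large integer constants $B$ and $M$. Every requirement on them below is a lower bound depending only on $f$.

We reduce from 2–2 set splitting. The input is a list of $m$ sets of four $\pm1$ variables, with each variable in at most three sets. A set is *satisfied* if its variables sum to $0$. For some $\gamma_0>0$, it is NP-hard to distinguish satisfiable instances from those in which every assignment leaves at least $\gamma_0m$ sets unsatisfied (Spielman and Zhang [15], building on Guruswami [9]).

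By (3), an edge of cost $f$ can be made to favor the loads $k\pm1$ over $k$. We use this to tie flows together, in the spirit of Sahni's homologous arcs [14].

### 6.1 The module

First build a digraph $H$. For each set $j$, create vertices $j^-$ and $j^+$. For a variable lying in the sets $j_1,\dots,j_l$, where $1\le l\le3$, create private vertices $a_i,b_i$ for $1\le i<l$. Write $b_0=j_1^-$ and $a_l=j_l^+$. The variable's *gadget* consists of

- *thick* edges $(a_i,b_i)$ for $1\le i<l$;
- *thin* edges $(b_{i-1},a_i)$ for $1\le i\le l$;
- *thin* edges $(j_{i+1}^-,a_i)$ and $(b_i,j_i^+)$ for $1\le i<l$.

Two thin edges enter the tail of each thick edge, and two leave its head. Each $j^-$ has four outgoing thin edges and each $j^+$ has four incoming ones, one for each variable of $j$.

Set $\bar q_e=k$ on thick edges and $\bar q_e=3/2$ on thin edges. For an edge vector $w$, let $\mathrm{ex}_w(v)$ be inflow minus outflow at $v$, counting only edges of $H$. Each $\mathrm{ex}_{\bar q}(v)$ is an integer.

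For every $v\in V(H)$, add $B$ parallel edges $(s,v)$ and $B+\mathrm{ex}_{\bar q}(v)$ parallel edges $(v,t)$. Call these *terminal* edges and give them $\bar q_e=1$. Then $\bar q$ is a flow of value
$$n:=B|V(H)|\le10Bm.$$
This is the number of players.

The *target set* of an edge is $\{k-1,k+1\}$ if it is thick, $\{1,2\}$ if it is thin, and $\{1\}$ if it is terminal. Let $X_e$ be uniform on the target set, so $\mathbb EX_e=\bar q_e$. Let $\varphi_e=f$ on thick edges and $\varphi_e(q)=Mq$ on all others. Put
$$d_e=\mathbb E\,h_{\varphi_e}(X_e)/n,\qquad\nu=1-1/n.$$
On thick edges $0\le d_e\le f(k+2)$. On the others $d_e=M(\nu\bar q_e+1)$, by (2). Thus $d_e\le3M$ everywhere.

Give the vertices $s,\ j^-,\ a_1,\ b_1,\ a_2,\ b_2,\ j^+,\ t$ the levels $0,1,\dots,7$, where the $a_i,b_i$ are the private ones. Every edge goes to a higher level, so the network is acyclic. Let $\sigma_v$ be $3M$ times the level of $v$. For $e=(v,v')$, write $\nabla\sigma_e=\sigma_{v'}-\sigma_v$. Define the costs by
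$$c_e(q)=\varphi_e(q)+\nabla\sigma_e-d_e.$$
The added constant is nonnegative, so these costs are allowed. Finally, put
$$S=\sum_e\big(d_e\bar q_e-\mathbb E\,g_{\varphi_e}(X_e)\big).$$
A terminal edge contributes $M\nu$ to this sum, a thin edge $M(9\nu/4-1)\ge0$, and a thick edge at least $-(k+1)f(k+1)$. There are at least $n$ terminal edges and at most $n$ thick edges, so $S\ge n$ for large $M$. Also $S\le\sum_e\bar q_e\nabla\sigma_e=21Mn$.

### 6.2 Satisfiable instances give good modules

Take a satisfying assignment. In the gadget of a variable with value $\xi$, set $x_e=\xi$ on thick edges and $x_e=\xi/2$ on thin edges. Set $x_e=0$ on terminal edges. Then $x$ is a circulation, and $\bar q\pm x$ are nonnegative integer flows.

Play each of these two flows with probability $1/2$. Every load is then distributed as $X_e$, so $\mathbb E\,h_e(Q_e)=n\nabla\sigma_e$. Every path thus has expected $h$-length $21Mn$. The cost is $\sum_e\bar q_e\nabla\sigma_e-S=21Mn-S$. So the margin is $S$, and the module is $21M$-good.

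### 6.3 Far-from-satisfiable instances give bad modules

We will choose a nonnegative flow $z$ of value $n$ and vertex numbers $\rho_v$. Given these, define
$$\begin{aligned}
A_e(q)&=g_{\varphi_e}(q)-d_eq-z_e\big(h_{\varphi_e}(q)/n-d_e\big),\\
\Phi_e(q)&=A_e(q)-\mathbb EA_e(X_e)-(q-\bar q_e)\nabla\rho_e .
\end{aligned}$$
For any load vector $q$, both $q-z$ and $q-\bar q$ are circulations, so they are orthogonal to $\nabla\sigma$ and $\nabla\rho$. Moreover $\sum_e\mathbb EA_e(X_e)=-S$. Hence
$$\sum_e\Big(\frac{z_e}{n}h_e(q_e)-g_e(q_e)\Big)=-\sum_eA_e(q_e)=S-\sum_e\Phi_e(q_e).\tag{4}$$
By acyclicity, $y=z/n$ is a convex combination of paths. So by (1) it suffices to bound $\sum_e\Phi_e(q_e)$ from below.

**Thick edges.** Set $z_e=z_0$. All thick edges then have the same function
$$A(q)=F(q)+\frac{z_0}{n}\big(qf(q+1)-qf(q)\big)-d_e(q-z_0).$$
Let $p=(A(k+1)-A(k-1))/2$. Set $\rho_v=p$ at the heads of thick edges and $\rho_v=0$ at the other vertices of $H$. Set $\rho_s=M$ and $\rho_t=-M$.

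The middle term of $A$ is nonnegative, and for fixed $q$ it tends to $0$ as $n\to\infty$. Recall that $n\ge B$ and that $F$ is bounded below. So $p=O(1)$ and $\Phi_e(q)\ge-O(1+q)$, with constants depending only on $f$. When $|q-k|\ge2$ we have $1+q\le(k+3)(|q-k|-1)$. Together with (3), this gives a constant $C=C(f)\ge|p|$ such that, for large $B$,
$$\Phi_e(k\pm1)=0,\qquad\Phi_e(k)\ge\gamma,\qquad\Phi_e(q)\ge\gamma-C(|q-k|-1)\ \text{ if }|q-k|\ge2.\tag{5}$$

**Other edges.** By (2), for a thin or terminal edge,
$$\Phi_e(q)=M\big((q-\bar q_e)^2-\operatorname{Var}X_e\big)+\tau_e(q-\bar q_e),$$
where
$$\tau_e=M\big((2-\nu)\bar q_e-1-\nu z_e\big)-\nabla\rho_e.$$
Take $M\ge10C$ and $B\ge9(k+z_0+6)$. In particular $n\ge20$.

On a thin edge set $z_e=(2-3\nu/2-\nabla\rho_e/M)/\nu$. Then $z_e\in[0,1]$ and $\tau_e=0$, so $\Phi_e(q)=M(q-1)(q-2)$.

On each edge $(s,v)$ set $z_e=1$. On each edge $(v,t)$ set
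$$z_e=\frac{B+\mathrm{ex}_z(v)}{B+\mathrm{ex}_{\bar q}(v)}.$$
This makes $z$ a flow of value $n$. Both excesses are at most $k+z_0+6$ in absolute value, so $|z_e-1|\le1/4$. On every terminal edge, therefore,
$$|\tau_e|\le M\,\big|2/n+\nu(1-z_e)\big|+C\le M/2.$$

Let $\mathrm{dist}_e$ be the distance from $q_e$ to the target set of $e$. We have shown that
$$\Phi_e(q_e)\ge\tfrac M2\,\mathrm{dist}_e\qquad\text{on thin and terminal edges}.\tag{6}$$

**Summing.** Call $e$ *faulty* if $\mathrm{dist}_e>0$. At the tail of a thick edge $e$, conservation of $q-\bar q$ gives
$$|q_e-k|-1\le\sum_{e'}\mathrm{dist}_{e'},$$
where the sum runs over the two thin edges and the terminal edges at that vertex. No thin or terminal edge meets two such tails. So if $M/2-C\ge\gamma$, then (5) and (6) give
$$\sum_e\Phi_e(q_e)\ge\gamma\cdot\#\{\text{faulty edges}\}.\tag{7}$$

Call a variable *clean* if no edge of its gadget, and no terminal edge at its private vertices, is faulty. At each private vertex of a clean variable, two values $\pm1/2$ of $q-\bar q$ sum to a value $\pm1$. So $q-\bar q$ has one sign throughout the gadget. Assign that sign to the variable, and assign the other variables arbitrarily.

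If the four variables of a set $j$ are clean and no terminal edge at $j^-$ is faulty, conservation at $j^-$ shows that $j$ is satisfied. Each faulty edge thus accounts for at most three unsatisfied sets. So there are at least $\gamma_0m/3\ge\gamma_0n/(30B)$ faulty edges.

By (1), (4), (7) and $S\le21Mn$, the module is $\eta$-bad for the constant
$$\eta=1-\frac{\gamma\gamma_0}{630BM}\in(0,1).$$

### 6.4 Conversion

Let $\kappa=21M$ and fix an integer $\Lambda\ge(2+\kappa)/(1-\sqrt\eta)$. By taking disjoint copies of the set-splitting instance, we may assume $n>\Lambda$. Put $J=\lfloor(n-1)/\Lambda\rfloor$ and $W=S/J^2$.

Apply Lemma 6 with $\psi(q)=Wq$ and $\bar c=W(n+1)$. Then
$$\delta(j)=Wj^2,\qquad T(j)=W\big(n^2-(n-1)j+j^2\big).$$
In the good case,
$$\mathrm{OPT}\le U:=Wn^2-S(n-1)/J+(1+\kappa)S.$$
In the bad case, $\mathbb Ej\le(\mathbb Ej^2)^{1/2}\le\sqrt\eta\,J$, so
$$\mathrm{OPT}\ge Wn^2-\sqrt\eta\,S(n-1)/J\ge U+S.$$
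Since $n\le2\Lambda J$, we have $U\le Wn^2\le4\Lambda^2S$. The two cases differ by a factor of at least $1+1/(4\Lambda^2)$. ∎

## 7. Proof of Theorem 3

### 7.1 Upper bounds

In each state, minimize Rosenthal's potential $\Psi(q)=\sum_e\sum_{i=1}^{q_e}c_{e\theta}(i)$ by minimum-cost flow [6]. The minimizer is a pure Nash equilibrium, so the resulting scheme is persuasive.

For nondecreasing costs, the total cost of any profile lies between $\Psi$ and $n\Psi$. For polynomials of degree at most $d$ with nonnegative coefficients, it lies between $\Psi$ and $(d+1)\Psi$. Comparing with a social optimum in each state gives both ratios.

### 7.2 A coloring gap

The next lemma is a standard application of expander-walk graph products [1].

**Lemma 7.** For every integer $\Gamma\ge4$ there are integers $K,\Delta\le\Gamma^{O(1)}$ with the following property. Among $\Delta$-regular loopless multigraphs on $N$ vertices, it is NP-hard to distinguish those that are $K$-colorable from those with independence number at most $N/(K\Gamma)$.

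*Proof.* For graphs of bounded degree, it is NP-hard to distinguish 3-colorable graphs from those in which every 3-coloring leaves a fixed positive fraction of the edges monochromatic (Petrank [12]; see also [7]).

Delete isolated vertices and take the Cartesian product with a triangle. Independent sets of the product are proper partial 3-colorings of the original graph. So the product is 3-colorable in the first case. In the second case, its independent sets have density at most a constant $a<1/3$.

Take two copies of the product and join each vertex to its twin by enough parallel edges to make the graph regular, of constant degree $\Delta_1$. Both properties persist; for colorability, shift the colors in the second copy. Call the result $G_1$.

Fix $\lambda>0$ with $a+\lambda<1/3$. In polynomial time, construct a regular expander on $V(G_1)$ of constant degree $\Delta_2$, whose normalized adjacency matrix has nontrivial eigenvalues at most $\lambda$ in absolute value [2, Ch. 21].

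The vertices of the final graph are the expander walks with $l$ vertices. For each position $i$ and each edge of $G_1$ between the $i$-th vertices of two walks, join those walks by an edge. This graph is loopless and regular of degree $\Delta=l\Delta_1\Delta_2^{\,l-1}$. In the first case it is colorable with $K=3^l$ colors.

In the second case, an independent set projects at each position to a set of density at most $a$. The normalized adjacency matrix is the averaging matrix plus a matrix of norm at most $\lambda$. So its submatrix between two such sets has norm at most $a+\lambda$. The independent set therefore has density at most $a(a+\lambda)^{l-1}$. This is at most $1/(K\Gamma)$ for some $l=O(\log\Gamma)$. ∎

### 7.3 A module with a large gap

**Lemma 8.** For every integer $\Gamma\ge4$ there is $k\le\Gamma^{O(1)}$ such that it is NP-hard to distinguish $4k$-good modules from $(58/\Gamma)$-bad ones. The modules are acyclic, their costs are monomials of degree at most $k+1$, and $n$ may be assumed to exceed any given constant.

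*Proof.* Take a multigraph from Lemma 7, with $m=N\Delta/2$ edges. Put
$$B=216\Delta^2K\Gamma,\qquad k=B\Delta,\qquad n=mB=\frac{Nk}2,\qquad M=\frac{432\Delta}{B^2},\qquad S=\frac N{2K}.$$
Taking disjoint copies, we may assume $N$ is large, and in particular $N\ge8(k+1)$. We have
$$Mn=\frac N{K\Gamma},\qquad k\,2^{-B/4}\le\frac1{K\Gamma},\tag{8}$$
the latter because $kK\Gamma\le B^2\le2^{B/4}$.

Let $D$ be the least integer with $\omega:=(1+1/k)^D\ge2(1+1/k)$. Then
$$D\le k+1,\qquad2\le\omega\le3,\qquad k+1\le k\omega/2\le k+3.$$
Let $c(q)=(q/k)^D$. By Bernoulli's inequality, for integers $0\le j\le k$,
$$c(k-j)\le(1-1/k)^{jD}\le\omega^{-j}\le2^{-j}.\tag{9}$$

The module has a node for each edge $u$ and each vertex $v$ of the multigraph. Its edges are

- $(s,u)$, of cost $Mq$;
- $(u,v)$, of cost $0$, whenever $v$ is an endpoint of $u$;
- $(v,t)$, of cost $c(q)$.

Write $q_u$ and $q_v$ for the loads of $(s,u)$ and $(v,t)$.

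**Colorable case.** Choose one of the $K$ colors uniformly and send $B$ players to each $u$. If $u$ has an endpoint of the chosen color, all $B$ go there. Otherwise they split equally. Vertices of the chosen color get load $k$, and all others get at most $k/2$.

The first layer costs $MBn$, and each of its edges has $h\ge MBn$. By (8) and (9), the last layer has expected cost at most
$$Nk/K+n2^{-k/2}\le Nk/K+N/(4K).$$
Each last-layer edge has $\mathbb Eh\ge(n-k)\omega/K\ge(N-2)(k+1)/K$. So the margin is at least
$$\frac{N-2(k+1)}K-\frac N{4K}\ge S.$$
The total cost is at most $2Nk/K=4kS$.

**Small independence number.** Apply (1) with a uniformly random path, and put $R(q)=\frac k2c(q+1)-q\,c(q)$. Using (2), $\sum_uq_u=n$ and $h_c(q)\le n\,c(q+1)$, the sum in (1) is at most
$$Mn-M\sum_u(q_u-B)^2+\sum_vR(q_v).\tag{10}$$

Call $v$ *light* if $q_v\le k-B/4$, and *heavy* otherwise. By (8) and (9), a light vertex has $R(q_v)\le k2^{-B/4}\le1/(K\Gamma)$.

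We claim that a heavy vertex has $R(q_v)\le27$. Write
$$R(q)=c(q)\Big(\tfrac k2(1+1/q)^D-q\Big).$$

- For $q\ge k$, the bracket is at most $k+3-q$. So $R(q)\le3c(k+2)\le3\omega^2\le27$.
- For $q=k-j$ with $1\le j\le k/2$, we have
$$(1+1/q)^D=\omega\Big(1+\frac j{q(k+1)}\Big)^D\le\omega e^{j/q}\le\omega(1+4j/k).$$
The bracket is then at most $(k+3)(1+4j/k)-k+j\le3+6j$. So $R(q)\le(3+6j)2^{-j}\le27$.

Take a maximal matching among the heavy vertices, say with $l$ edges. The unmatched heavy vertices are independent, so there are at most $N/(K\Gamma)$ of them.

The $2l$ matched vertices meet at most $(2\Delta-1)l$ edges $u$. These carry at least $2l(k-B/4)$ players, so their values $q_u-B$ sum to at least $lB/2$. For $l\ge1$, Cauchy–Schwarz gives
$$M\sum_u(q_u-B)^2\ge M\,\frac{(lB/2)^2}{2\Delta l}=54l.$$
This cancels the contribution of the matched vertices to (10). Hence every margin is at most $(1+1+27)N/(K\Gamma)=58S/\Gamma$. ∎

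### 7.4 Convex costs

Use Lemma 8 with $\kappa=4k$ and $\eta=58/\Gamma$. Let $W=(1+\kappa)S/\eta$, and apply Lemma 6 with
$$\psi(q)=W\max\{0,\,q-n+1\},\qquad\bar c=W+S.$$
Then $T(0)=nW$, $T(1)=W+S$, $\delta(1)=S$, and $\delta(j)\ge S$ for all $j\ge1$.

In the good case, $\mathrm{OPT}\le(1+\eta)W$. In the bad case, $\Pr[j\ge1]\le\eta$, so $\mathrm{OPT}\ge(1-\eta)nW$. Taking $\Gamma$ large proves part 1.

### 7.5 Polynomial costs

Let $\ell=\lceil\ln d\rceil$ and $\Gamma=464\ell$, so that $\eta=1/(8\ell)$. Then $k=\ell^{O(1)}$, and the module's costs have degree at most $d$ once $d$ is large.

Assume $n\ge d$. Put $J=\lceil n\ell/d\rceil$ and $W=S/J$, so that
$$\frac{Sd}{2\ell}\le Wn\le\frac{Sd}\ell.$$
Apply Lemma 6 with $\psi(q)=W(q/n)^d$ and $\bar c=W$. Then
$$T(j)=Wn\Big(1-\frac jn\Big)^{d+1}+Wj,\qquad\delta(j)=Wj\Big(1-\Big(1-\frac{j-1}n\Big)^d\Big).$$

We have $\delta(J)\le S$ and $T(J)\le Wne^{-\ell}+S\le2S$. So in the good case, $\mathrm{OPT}\le(2+4k)S$.

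If $j\ge1+n/d$, then $\delta(j)\ge Wn/(2d)\ge2\eta S$. So in the bad case, Markov's inequality gives $j<1+n/d\le2n/d$ with probability at least $1/2$. For such $j$ and $d\ge4$,
$$T(j)\ge Wn(1-2/d)^{d+1}\ge Wn/32.$$
Hence $\mathrm{OPT}\ge Sd/(128\ell)$.

The ratio between the two cases is at least $d/\big(128\ell(2+4k)\big)=d/(\log d)^{O(1)}$. This proves part 2. ∎
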